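\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\slN}{\mathfrak{sl}_N}

\title{The HOMFLY-PT $S$-invariant as the limit of the Khovanov-Rozansky concordance invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Lewark-Lobb concordance homomorphisms coming from $\slN$-homology converge, as $N$ grows, to one half of the $S$-invariant of HOMFLY-PT homology. The error is of order $1/N$, uniformly in the potential and in the root. In particular, $S/2$ is a slice-torus invariant, and it is the limit of the normalised invariants of Lobb and Wu. We also show that the local equivalence class of the bi-graded complex carrying all the $\slN$-differentials is a concordance invariant. Lastly, we prove that the Bennequin-type inequality for $S$ is sharp exactly when it is sharp for every Lewark-Lobb invariant.
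\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background material and motivations}
A \emph{slice-torus invariant} is a real-valued homomorphism on the smooth concordance group which is bounded above by the slice genus $g_4$, and agrees with $g_4$ on positive torus knots (\cite{Livingston, Lewark}). Khovanov-Rozansky $\slN$-homology (\cite{KR1}) provides a large family of such invariants. Call \emph{potential} a monic polynomial $\omega\in\C[x]$ of degree $N\geq 2$ with distinct roots. L. Lewark and A. Lobb (\cite{LL16}) associated a slice-torus invariant
\[ s_{\omega,\alpha}(K)\in \tfrac{1}{2(N-1)}\,\mathbb{Z}\]
to each potential $\omega$ and each root $\alpha$ of $\omega$. For Gornik's potential $x^N-1$ (\cite{Gornik}) one recovers, up to normalisation, the invariant studied by Lobb (\cite{Lobb}) and H. Wu (\cite{Wu09}). We shall denote it by $s_N$, so that $2s_2$ is Rasmussen's invariant. In general $s_{\omega,\alpha}$ depends on the degree, on the potential, and even on the root.

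The reduced HOMFLY-PT homology $\HH(K)$ (\cite{KR2}) has a numerical invariant of its own. J. Rasmussen (\cite{Rasmussen}) constructed, for each $m\geq 1$, a spectral sequence from $\HH(K)$ to the reduced $\mathfrak{sl}_m$-homology of $K$. For $m=1$ the limit is one-dimensional, and the $a$-degree of the surviving generator is an even integer $S(K)$. This is the invariant predicted by N. Dunfield, S. Gukov and Rasmussen in \cite{DGR}.

The usual way to extract four-dimensional information from such a definition is through cobordism maps. The construction of $\HH(K)$ uses closed braids and does not come with such maps; see \cite{Popovic}, where this is identified as the obstacle to proving the concordance invariance of a family of invariants defined from HOMFLY-PT homology. A. Chandler and E. Gorsky (\cite{CG}) computed $S$ on a table of knots with at most $11$ crossings, and compared it with the $\slN$-invariants. This paper is concerned with the general form of that comparison: \emph{is $S/2$ the limit of the invariants $s_N$, and more generally of the $s_{\omega,\alpha}$, for every knot?}

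For a fixed knot the undeformed $\slN$-homology stabilises to $\HH(K)$, and this constrains $s_N(K)$ in terms of the degrees occurring in $\HH(K)$ (cf. \cite{Lewark}). However, it does not tell us which degree is selected, because the deformation does not stabilise. For instance, once the root $1$ of $x^N-1$ is moved to the origin, all the non-constant coefficients are non-zero and depend on $N$.

\subsection*{Outline and statement of results}
Sections \ref{sec:homfly} and \ref{sec:slN} fix the conventions, and express the deformed $\slN$-complexes in terms of the HOMFLY-PT complex. Denote by $q_-(K)$ and $q_+(K)$ the least and the greatest $q$-degree in which $\HH(K)$ is non-zero. In Section \ref{sec:main} we prove our main result.

\begin{theorem}\label{thm:main}
For each knot $K$, each potential $\omega$ of degree $N$, and each root $\alpha$ of $\omega$, we have
\[ q_-(K)\ \leq\ 2(N-1)\,s_{\omega,\alpha}(K)-N\,S(K)\ \leq\ q_+(K).\]
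Consequently,
\begin{equation}\label{eq:error}
 \big\vert\, 2s_{\omega,\alpha}(K)-S(K)\,\big\vert\ \leq\ \frac{q_+(K)-q_-(K)}{N-1}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:slicetorus}
Every sequence of invariants $s_{\omega,\alpha}$ with $\deg\omega\to\infty$ converges pointwise to $S/2$. In particular,
\[\lim_{N\to\infty}s_N(K)=\frac{S(K)}{2}\]
for each knot $K$, and $S/2$ is an integer-valued slice-torus invariant. Thus $S$ is a concordance homomorphism, and $\vert S(K)\vert\leq 2g_4(K)$.
\end{corollary}

\begin{remark}
For the root $0$ of the particular potential $x^N-x$, the comparison with $S$ is a simple degree count (Remark \ref{rem:special}), for which we claim no priority. The content of Theorem \ref{thm:main} is that it covers all potentials, Gornik's included, with the same constants.
\end{remark}

The proof rests on the following fact. Each non-zero polynomial $\omega$ vanishing at the origin defines a spectral sequence $E(\omega)$ starting at $\HH(K)$, and $E(x^m)$ is the one defined by Rasmussen.

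\begin{proposition}\label{prop:multiplicity}
If $0$ is a root of $\omega$ of multiplicity $m\geq 1$, then $E(\omega)$ and $E(x^m)$ are isomorphic from the page $\HH(K)$ onwards, by an isomorphism which preserves the $a$-degree.
\end{proposition}

That the deformed homology groups are governed by the multiplicities of the roots is known (see \cite{RW}). Here we need to keep track of the $a$-filtration, and we do so by a formal change of variable. The infinitesimal version of this symmetry is the Witt algebra action of \cite{KRWitt}.

Section \ref{sec:further} contains two further results. First, the differentials associated to all the polynomials $\omega$ fit into a single bi-graded complex $\U(B)$ over $\C[t_1,t_2,\dots]$, where $B$ is a braid representing $K$. This complex determines all the invariants mentioned so far. Local maps between such complexes are introduced in Definition \ref{def:local}.

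\begin{theorem}\label{thm:local}
If the closures of $B$ and $B'$ are concordant knots, then there are local maps $\U(B)\to\U(B')$ and $\U(B')\to\U(B)$.
\end{theorem}

Second, we compare the Bennequin-type inequalities. If $B$ has $n$ strands and writhe $w$, its self-linking number is $sl(B)=w-n$.

\begin{proposition}\label{prop:bennequin}
Let $B$ be a braid whose closure is the knot $K$. Then $sl(B)+1\leq S(K)$, and the following are equivalent:
\begin{enumerate}[(1)]
\item $sl(B)+1=S(K)$;
\item $sl(B)+1=2s_{\omega,\alpha}(K)$ for every potential $\omega$, of any degree, and every root $\alpha$;
\item $sl(B)+1=2s_{\omega,\alpha}(K)$ for one root of one potential whose degree $N$ satisfies $2(N-1)>q_+(K)-q_-(K)$.
\end{enumerate}
\end{proposition}

Our methods do not involve the $\mathfrak{sl}_{-1}$ spectral sequence of \cite{Rasmussen}, and we do not claim to prove \cite[Conjecture 1.5]{Popovic}. So we leave the following open.

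\begin{question}
Does Theorem \ref{thm:local} still hold if the $\mathfrak{sl}_{-1}$-differential is added to $\U(B)$?
\end{question}

\section{The HOMFLY-PT complex and its differentials}\label{sec:homfly}

In this section we recall the construction of \cite{Rasmussen} in the language of Soergel bimodules (cf. \cite{Khovanov}). Throughout the paper $B$ is a braid word on $n$ strands whose closure is a knot $K$, and
\[ a_0=sl(B)+1.\]
This is an even integer. All vector spaces are complex.

\subsection{Rouquier complexes}
Let $R=\C[x_1,\dots,x_n]$, each variable having $q$-degree $2$. Let $R^i\subseteq R$ be the subring of polynomials symmetric in $x_i$ and $x_{i+1}$, and set $M_i=R\otimes_{R^i}R$. On a bimodule we write $x_j$ for the left action of the $j$-th variable, and $x_j'$ for its right action. Define
\[ F(\sigma_i)=\big[\,M_i\xrightarrow{\ \mu\ }R\,\big],\qquad F(\sigma_i^{-1})=\big[\,R\xrightarrow{\ \delta\ }M_i\,\big],\]
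where $\mu(1)=1$ and $\delta(1)=x_i-x_{i+1}'$. In the second complex $M_i$ is shifted so that $\delta$ preserves the $q$-degree. The \emph{Rouquier complex} $F(B)$ is the tensor product over $R$ of the complexes of the letters of $B$, and we denote its differential by $d_v$.

The complex $F(B)$ has one summand for each resolution of $B$. The summand of the \emph{oriented resolution} is $R$, and all the others are non-empty tensor products of $M_i$'s. On each summand the left and right actions of a symmetric polynomial coincide.

\subsection{Koszul complexes}
Let $\omega\in\C[x]$, and let $W$ be its primitive with $W(0)=0$. Set
\[ u_i=x_i-x_i',\qquad w_i=\frac{W(x_i)-W(x_i')}{x_i-x_i'}.\]
Both $\sum_i u_i$ and $\sum_i u_iw_i$ act as zero on each summand $M$ of $F(B)$. Consider
\[ \overline{\mathrm{K}}(M)=(M/x_1M)\otimes\Lambda(\theta_2,\dots,\theta_n),\]
together with the operators
\[ d_+=\sum_{i\geq 2}u_i\,\theta_i\wedge{},\qquad d_\omega=\sum_{i\geq 2}(w_i-w_1)\,\partial_i,\]
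where $\partial_i$ is the contraction dual to $\theta_i$. By the two relations above, and with the usual signs, $d_+$, $d_\omega$ and $d_v$ are pairwise anti-commuting differentials. Define
\[ C(M)=H\big(\overline{\mathrm{K}}(M),d_+\big),\qquad C=\bigoplus_M C(M),\]
and denote by $C^k$ the part of exterior degree $k$. We keep the names $d_v$ and $d_\omega$ for the induced differentials on $C$.

The space $C$ carries a bi-grading $(q,a)$. Multiplication by a variable has bi-degree $(2,0)$, each $\theta_i$ has bi-degree $(0,2)$, and the element $1\in C^0(R)$ is placed in bi-degree $(-a_0,a_0)$. So $C^k$ lies in $a$-degree $a_0+2k$. The differential $d_v$ preserves the bi-grading, the differential $d_\omega$ is linear in $\omega$, and
\begin{equation}\label{eq:degree}
 d_{x^k}\ \text{has bi-degree}\ (2k,-2).
\end{equation}
Whenever a homological degree is needed we use the degree in $F(B)$ minus the exterior degree. Both $d_v$ and $d_\omega$ raise it by one.

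\begin{theorem}[Khovanov-Rozansky \cite{KR2}, Rasmussen \cite{Rasmussen}]\label{thm:rasmussen}
The following hold.
\begin{enumerate}[(1)]
\item The bi-graded space $\HH(K)=H(C,d_v)$ is the reduced HOMFLY-PT homology of $K$. It is a finite-dimensional knot invariant.
\item For each $N\geq 1$ and each summand $M$, the homology of $(C(M),d_{x^N})$ is concentrated in exterior degree $0$.
\item For $N=1$ this homology vanishes, unless $M$ is the summand of the oriented resolution.\qed
\end{enumerate}
\end{theorem}

\subsection{Levels and the $S$-invariant}
Suppose that $\omega(0)=0$, and write $C_\omega=(C,d_v+d_\omega)$. Since $d_\omega$ lowers the $a$-degree, the subspaces $C^0\oplus\dots\oplus C^k$ form a finite filtration of $C_\omega$. The associated spectral sequence is $E(\omega)$.

Let $\epsilon\colon C\to\C$ be the functional which takes the constant term of the component in $C^0(R)=\C[x_2,\dots,x_n]$. It is supported in bi-degree $(-a_0,a_0)$. This is a dual form of the transverse cycles of Plamenevskaya (\cite{Plamenevskaya}) and Wu (\cite{Wu08}).

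\begin{lemma}\label{lem:epsilon}
The functional $\epsilon$ vanishes on the boundaries of $C_\omega$ whenever $\omega(0)=0$. For $\omega=x$ it induces an isomorphism $H(C_x)\cong\C$. In particular, $H(C_x)$ lies in degree $q+a=0$.
\end{lemma}

\begin{proof}
On $C(R)=\C[x_2,\dots,x_n]\otimes\Lambda(\theta_2,\dots,\theta_n)$ we have $d_\omega=\sum_{i\geq 2}\omega(x_i)\partial_i$. Hence $\epsilon\circ d_\omega=0$. By the same formula and Theorem \ref{thm:rasmussen}, the homology of $(C,d_x)$ is $C^0/d_xC^1\cong\C$, and $\epsilon$ is the projection onto it. The differential induced by $d_v$ on this line is zero, so $\epsilon\circ d_v=0$. As $F(B)$ is bounded, $\epsilon$ is a quasi-isomorphism on $C_x$. Finally, $d_v+d_x$ preserves $q+a$ by \eqref{eq:degree}.
\end{proof}

\begin{definition}
Consider a complex with one-dimensional homology, and a grading $f$ on the underlying space which is bounded below and is not increased by the differential. The \emph{$f$-level} of the complex is the least $r$ such that the homology is generated by a cycle whose components all have $f$-degree at most $r$.
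\end{definition}

The degree of the surviving generator in the spectral sequence of a finite filtration is the corresponding level. Therefore
\[ S(K)\ \text{is the $a$-level of}\ C_x.\]
By Lemma \ref{lem:epsilon} this generator has bi-degree $(-S(K),S(K))$, and so
\begin{equation}\label{eq:Sinrange}
 q_-(K)\leq -S(K)\leq q_+(K).
\end{equation}

\section{The deformed $\slN$-complexes}\label{sec:slN}

\subsection{The equivariant complex}
Fix $N\geq 2$, and consider the polynomial
\[ \omega_t=x^N+t_{N-1}x^{N-1}+\dots+t_1x+t_0\]
over the ring $\T_0=\C[t_0,\dots,t_{N-1}]$. Set $\T=\C[t_1,\dots,t_{N-1}]$. We use the \emph{quantum degree}
\[ g_N=q+Na,\qquad g_N(t_k)=2(N-k).\]
By \eqref{eq:degree} the operator $d_{\omega_t}$ preserves $g_N$. Notice that it does not involve $t_0$.

The equivariant $\slN$-complex $C_N(B)$ of D. Krasner (\cite{Krasner}) is obtained from $F(B)$ by replacing each summand $M$ with the homology of the unreduced Koszul factorisation
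\begin{equation}\label{eq:unreduced}
 \Big(M\otimes\T_0\otimes\Lambda(\theta_1,\dots,\theta_n),\ \ \sum_{i\geq 1}u_i\,\theta_i\wedge{}+\sum_{i\geq 1}w_i\,\partial_i\Big),
\end{equation}
where the $w_i$ are computed from $\omega_t$. Here, as in \cite{Khovanov, Rasmussen}, the factorisation of each thick edge has been replaced by the bimodule it resolves. The complex $C_N(B)$ consists of graded free modules over $\T_0[x_1]/(\omega_t(x_1))\cong\T[x_1]$. Its quantum grading is given by $g_N$ on the classes represented in exterior degree $0$. The \emph{reduced complex} is $\overline{C}_N(B)=C_N(B)/x_1C_N(B)$.

Let $\omega$ be a potential with root $\alpha$. The invariant $s_{\omega,\alpha}$ does not change if we replace $(\omega(x),\alpha)$ by $(\omega(x+\alpha),0)$ (see \cite{LL16}). So we shall always assume that $\alpha=0$. We need two results of Lewark and Lobb.

\begin{theorem}[Lewark-Lobb]\label{thm:LL}
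The following hold.
\begin{enumerate}[(1)]
\item \emph{(\cite{LL16})} Let $\omega$ be a potential of degree $N$ with $\omega(0)=0$. Specialising the $t_k$ in $\overline{C}_N(B)$ to the coefficients of $\omega$ gives a complex with one-dimensional homology. Its $g_N$-level is $2(N-1)s_{\omega,0}(K)$, and $s_{\omega,0}$ is a slice-torus invariant.
\item \emph{(\cite{LL19})} Up to graded homotopy equivalence over $\T[x_1]$, the complex $C_N(B)$ has a direct summand of Euler characteristic $\pm1$ which depends only on the concordance class of $K$.\qed
\end{enumerate}
\end{theorem}

The literature contains both conventions for the sign of a crossing. Ours is the one for which positive torus knots have positive invariants. In item (2) we disregard an overall homological shift.

\subsection{Comparison with the HOMFLY-PT complex}
The next lemma is the equivariant form of an argument in \cite{Rasmussen}.

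\begin{lemma}\label{lem:comparison}
There is a $g_N$-graded homotopy equivalence over $\T$
\[ \big(C\otimes\T,\ d_v+d_{\omega_t}\big)\ \simeq\ \overline{C}_N(B).\]
\end{lemma}

\begin{proof}
Fix a summand $M$. It is a commutative ring, and the translation of all its variables shows that $M=M_0[x_1]$, where $M_0$ is the subring generated by the differences of variables. All the $u_i$ belong to $M_0$.

In \eqref{eq:unreduced} pass to the basis $\theta_1,\theta_2-\theta_1,\dots,\theta_n-\theta_1$. Since $\sum_iu_i=0$, the first half of the differential becomes $d_+$, and the second half becomes $d_{\omega_t}+w_1\partial_1$. The homology with respect to $d_+$ is $C(M)[x_1]\otimes\T_0\otimes\Lambda(\theta_1)$. On it $x_1'$ acts as $x_1$, so $w_1$ acts as $\omega_t(x_1)$, which is not a zero divisor. Hence this homology, equipped with the second half of the differential, is quasi-isomorphic to
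\[ P(M)=\big(C(M)[x_1]\otimes\T,\ d_{\omega_t}\big).\]

Now, $P(M)$ is a bounded complex of graded free $\T[x_1]$-modules, bounded below in degree. Its reduction modulo $(x_1,t_1,\dots,t_{N-1})$ is $(C(M),d_{x^N})$. By Theorem \ref{thm:rasmussen}(2) and the graded Nakayama lemma, $P(M)$ is a split resolution of the free module $H^0P(M)$, sitting in exterior degree $0$. Thus the spectral sequence which computes the homology of \eqref{eq:unreduced}, starting with $d_+$, collapses. It identifies that homology with $H^0P(M)$, naturally in $M$.

Split resolutions remain such modulo $x_1$. So the projection from $(C\otimes\T,d_v+d_{\omega_t})$ to $\overline{C}_N(B)$ is a quasi-isomorphism. Both are bounded complexes of graded free modules, hence it is a homotopy equivalence.
\end{proof}

When the $t_k$ are specialised to numbers, a graded map becomes a map which does not increase $g_N$. From Theorem \ref{thm:LL}(1) we obtain, for each potential $\omega$ of degree $N$ with $\omega(0)=0$, that
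\begin{equation}\label{eq:levels}
 2(N-1)\,s_{\omega,0}(K)\ \text{is the $g_N$-level of}\ C_\omega.
\end{equation}

\section{The limit of the concordance invariants}\label{sec:main}

We have to compare the $a$-level of $C_x$ with the $g_N$-level of $C_\omega$. We shall first change the differential, and then the grading.

\subsection{Changing the variable}

\begin{proof}[Proof of Proposition \ref{prop:multiplicity}]
We use a hat to denote the completion with respect to the $q$-degree, that is, the product of the homogeneous parts. This operation is exact. Since $\HH(K)$ is finite-dimensional, the inclusion $C\subseteq\widehat{C}$ is a quasi-isomorphism for $d_v$. So completing does not alter $E(\omega)$ from the page $\HH(K)$ onwards. It is therefore enough to construct an automorphism $\Phi$ of $\widehat{C}$ which preserves the $a$-degree, commutes with $d_v$, and satisfies $\Phi\, d_{x^m}=d_\omega\,\Phi$.

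The primitive $W$ vanishes to order $m+1$ at the origin. Hence there is a power series $\phi\in\C[[x]]$ with
\[ \phi(0)=0,\qquad \phi'(0)\neq 0,\qquad W=\frac{\phi^{m+1}}{m+1}.\]
The series
\[ e(y,z)=\frac{\phi(y)-\phi(z)}{y-z}\]
has constant term $\phi'(0)$, so it is invertible.

\emph{The Rouquier complex.} Applying $\phi$ to every variable defines an automorphism $\Phi$ of $\widehat{R}$. It commutes with the symmetric group, so it induces an automorphism $\Phi$ of each $\widehat{M}_i$. These automorphisms commute with $\mu$. On the image of $\delta$ the left and right actions agree, and thus
\[ \Phi(\delta(f))=\Phi(f)\,e(x_i,x'_{i+1})\,(x_i-x'_{i+1})=\delta\big(e(x_i,x_{i+1})\,\Phi(f)\big).\]
So we also get a chain automorphism of $\widehat{F}(\sigma_i^{-1})$, provided that we multiply $\Phi$ by the unit $e(x_i,x_{i+1})$ on the term $\widehat{R}$. The tensor product of these maps is a chain automorphism $\Phi$ of $\widehat{F}(B)$ which preserves each summand, and satisfies
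\[\Phi\, x_j=\phi(x_j)\,\Phi\qquad\text{and}\qquad\Phi\, x_j'=\phi(x_j')\,\Phi.\]
As $\phi(x_1)$ is a unit multiple of $x_1$, it descends to each $\widehat{M}/x_1\widehat{M}$.

\emph{The Koszul complex.} Put $e_i=e(x_i,x_i')$, so that $\phi(x_i)-\phi(x_i')=e_iu_i$. For $I\subseteq\{2,\dots,n\}$ set
\[ \Phi(f\,\theta_I)=\Big(\prod_{i\in I}e_i^{-1}\Big)\,\Phi(f)\,\theta_I.\]
This extension preserves the exterior degree. It commutes with $d_v$ and with $d_+$, and it satisfies $\Phi\,\partial_i=e_i\,\partial_i\,\Phi$. In particular it induces an automorphism of $\widehat{C}$.

\emph{The remaining differential.} Let $v_i$ be the divided difference of $x^{m+1}/(m+1)$ at $(x_i,x_i')$. The chain rule for divided differences gives $\Phi\,v_i=e_i^{-1}w_i\,\Phi$. Therefore, on the completed Koszul complex,
\[ \Phi\, d_{x^m}\,\Phi^{-1}=\sum_{i\geq 2}\big(w_i-e_ie_1^{-1}w_1\big)\,\partial_i=d_\omega+w_1Z,\qquad\text{where}\quad Z=\sum_{i\geq 2}\big(1-e_ie_1^{-1}\big)\,\partial_i.\]
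It remains to show that $w_1Z$ induces the zero map on $\widehat{C}$. First, $Z$ acts on $\widehat{C}$, because
\[ d_+Z+Zd_+=\sum_{i\geq 1}\big(1-e_ie_1^{-1}\big)u_i=\sum_{i\geq 1}u_i-e_1^{-1}\sum_{i\geq 1}\big(\phi(x_i)-\phi(x_i')\big)=0.\]
The last equality holds since both sums are the difference between the left and the right action of a symmetric function. Second, modulo $x_1$ we have $w_1=W(x_1')/x_1'$. As $m\geq 1$, this is a multiple of
\[ x_1'=-u_1=u_2+\dots+u_n.\]
For $i\geq 2$ we have $u_i=d_+\partial_i+\partial_id_+$. So $w_1$ acts as zero on $\widehat{C}$, and the proof is complete.
\end{proof}

\begin{corollary}\label{cor:alevel}
If $0$ is a simple root of $\omega$, then $C_\omega$ has one-dimensional homology and its $a$-level is $S(K)$.\qed
\end{corollary}

\begin{remark}
The automorphism $\Phi$ may increase the $q$-degree, so it need not preserve the filtration by $g_N$. This is why Corollary \ref{cor:alevel} is compatible with the dependence of $s_{\omega,\alpha}$ on $\omega$ and $\alpha$.
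\end{remark}

\subsection{A finite model}
The $q$-degree is unbounded on $C$. In order to compare the two levels of $C_\omega$, we transfer its differential to $\HH=\HH(K)$.

Splitting $(C,d_v)$ into its homology and a contractible complex, we obtain maps
\[ \iota\colon\HH\to C,\qquad \pi\colon C\to\HH,\qquad h\colon C\to C,\]
which preserve the bi-grading, where $\iota$ and $\pi$ are chain maps and
\[ \pi\iota=1,\qquad 1-\iota\pi=d_vh+hd_v,\qquad h\iota=0,\qquad \pi h=0,\qquad h^2=0.\]
These maps are chosen once and for all, independently of $\omega$. Set
\begin{equation}\label{eq:transfer}
 X_\omega=\sum_{k\geq 0}(-1)^k\,d_\omega(h\,d_\omega)^k,\qquad D_\omega=\pi X_\omega\iota.
\end{equation}
The sum is finite, as $d_\omega$ lowers the exterior degree. By the homological perturbation lemma (see \cite{Crainic}), $D_\omega$ is a differential on $\HH$, and
\begin{equation}\label{eq:equivalences}
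 \iota-hX_\omega\iota\colon(\HH,D_\omega)\longrightarrow C_\omega,\qquad \pi-\pi X_\omega h\colon C_\omega\longrightarrow(\HH,D_\omega)
\end{equation}
are mutually inverse homotopy equivalences. The same formulas apply when the coefficients of $\omega$ are indeterminates.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\alpha=0$. Write $S=S(K)$, $q_\pm=q_\pm(K)$ and $r=2(N-1)s_{\omega,0}(K)$.

Since $\omega$ has degree $N$, by \eqref{eq:degree} the operator $d_\omega$ increases neither $a$ nor $g_N$. The same is then true of $D_\omega$ and of both maps in \eqref{eq:equivalences}. So $(\HH,D_\omega)$ and $C_\omega$ have the same $a$-level and the same $g_N$-level. By Corollary \ref{cor:alevel} and \eqref{eq:levels}, these levels are $S$ and $r$ respectively.

On the one hand, the homology of $(\HH,D_\omega)$ is generated by a cycle whose components all have $a\leq S$. They also have $q\leq q_+$, hence $r\leq q_++NS$. On the other hand, every generating cycle has a non-zero component with $a\geq S$. This component has $q\geq q_-$, hence $r\geq q_-+NS$. This proves the first statement.

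By \eqref{eq:Sinrange}, both $r-NS$ and $-S$ lie in the interval $[q_-,q_+]$. Their difference is $r-(N-1)S$, and dividing by $N-1$ we obtain \eqref{eq:error}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:slicetorus}]
The convergence follows from \eqref{eq:error}. Concordance invariance, additivity, the bound by $g_4$ and the values on positive torus knots all pass to pointwise limits. Finally, $S$ is even because every $a$-degree in $C$ is even.
\end{proof}

\begin{remark}\label{rem:special}
Suppose that $2N>q_+(K)-q_-(K)$. Each term of \eqref{eq:transfer} containing $d_{x^N}$ raises the $q$-degree by at least $2N$, so it does not contribute to $D_\omega$. For $\omega=x^N-x$ we get $D_\omega=D_{-x}$, which is conjugate to $D_x$ by the sign $(-1)^{a/2}$. This differential preserves $q+a$, and its homology lies in the part $q+a=0$, where $g_N=(N-1)a$. So in this range we have the equality $2s_{x^N-x,0}(K)=S(K)$.
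\end{remark}

\section{Further results}\label{sec:further}

\subsection{The local equivalence class}
Apply \eqref{eq:transfer} to the formal sum $\sum_{k\geq 1}t_kx^k$, and call $D$ the resulting differential. By the argument in Remark \ref{rem:special}, only the $t_k$ with $2k\leq q_+(K)-q_-(K)$ occur in $D$. Define
\[ \U(B)=\big(\HH(K)\otimes\C[t_1,t_2,\dots],\ D\big).\]
We give $t_k$ the bi-degree $(-2k,2)$. Then $D$ preserves the bi-grading, and $g_N(t_k)=2(N-k)$ as before.

\begin{definition}\label{def:local}
A \emph{local map} $\U(B)\to\U(B')$ is a $\C[t_1,t_2,\dots]$-linear chain map of bi-degree $(0,0)$ which becomes a quasi-isomorphism under the specialisation $t_1=1$, $t_2=t_3=\dots=0$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Choose $N\geq 2$ such that $2N>q_+-q_-$ for both knots. Then $\U(B)$ and $\U(B')$ are obtained by extension of scalars from bi-graded complexes $\U$ and $\U'$ over $\T$. The terms containing $d_{x^N}$ vanish, so the differential of these complexes is $D_{\omega_t}$. By Lemma \ref{lem:comparison} and \eqref{eq:equivalences} there are $g_N$-graded homotopy equivalences
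\[ \U\simeq\overline{C}_N(B),\qquad \U'\simeq\overline{C}_N(B').\]

By Theorem \ref{thm:LL}(2), up to homotopy $\U$ and $\U'$ have a common $g_N$-graded summand $\mathcal{V}$ of Euler characteristic $\pm1$. Let $f\colon\U\to\mathcal{V}\to\U'$ be the projection followed by the inclusion. Specialise as in Definition \ref{def:local}. By Lemma \ref{lem:epsilon}, both $\U$ and $\U'$ then have one-dimensional homology. The homology of $\mathcal{V}$ is non-zero, because of its Euler characteristic. So $f$ becomes a quasi-isomorphism.

Since $f$ preserves $g_N=q+Na$, we can write it as a finite sum $f=\sum_jf_j$, where $f_j$ has bi-degree $(-Nj,j)$. The differentials preserve the bi-grading, so each $f_j$ is a chain map. The grading $q+a$ survives the specialisation, as $t_1$ has degree $0$ for it, and $f_j$ shifts this grading by $(1-N)j$. By Lemma \ref{lem:epsilon} both homology groups lie in degree $q+a=0$. Hence $f_j$ induces the zero map for $j\neq 0$, and $f_0$ is local. Exchanging the roles of $B$ and $B'$ gives the map in the opposite direction.
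\end{proof}

\subsection{Bennequin-type inequalities}

\begin{proof}[Proof of Proposition \ref{prop:bennequin}]
The least $a$-degree in $C$ is $a_0=sl(B)+1$, so $a_0\leq S(K)$.

Assume (1). Then the homology of $C_x$ is generated by a cycle $z\in C^0$, and $\epsilon(z)\neq 0$ by Lemma \ref{lem:epsilon}. Every $d_\omega$ vanishes on $C^0$, so $d_vz=0$. As $d_v$ is homogeneous, we may replace $z$ by its component of bi-degree $(-a_0,a_0)$.

Let $\omega$ be a potential of degree $N$ with $\omega(0)=0$. Then $z$ is a cycle in $C_\omega$. It is not a boundary, since $\epsilon$ vanishes on boundaries. So $z$ generates the homology, and the $g_N$-level of $C_\omega$ is at most $(N-1)a_0$. Any other generating cycle differs from a non-zero multiple of $z$ by a boundary. Hence $\epsilon$ does not vanish on it, and it has a non-zero component of bi-degree $(-a_0,a_0)$. The $g_N$-level is therefore exactly $(N-1)a_0$, and (2) follows from \eqref{eq:levels}.

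Clearly (2) implies (3). Finally, if (3) holds then \eqref{eq:error} gives $\vert a_0-S(K)\vert<2$. Both numbers are even integers, so they coincide.
\end{proof}

\end{document}
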